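\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ad}{ad}
\begin{document}

\title{On finite axiomatizability and its failure for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A member $G$ of a class $\mathcal{C}$ of profinite groups is called
\emph{finitely axiomatizable} (\emph{FA}) in $\mathcal{C}$ if, up to
isomorphism, it is the only model in $\mathcal{C}$ of some first-order
sentence. The complete theory of a finitely generated (f.g.) profinite group
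always determines it among profinite groups \cite{JL}, but the language of
groups has too few sentences for all such groups to be FA. Nies, Segal and
Tent therefore introduced the uncountable language $L_{p}$, which has an extra
function symbol for each power map $g\mapsto g^{\lambda}$, $\lambda\in\Zp$.
They proved that every pro-$p$ group of finite rank is FA in the class of
pro-$p$ groups with respect to $L_{p}$, and asked (\cite{NST}, Problem 2(a)):
\emph{is this true of every f.g. pro-$p$ group?}

They expected a negative answer, and proposed the free pro-$p$ groups as
candidates. We answer the question with groups of a different kind.

\begin{theorem}
\label{main}For every prime $p$ there is a finitely presented metabelian
pro-$p$ group that is not FA in the class of pro-$p$ groups, even with respect
to $L_{p}$.
\end{theorem}

To describe the examples, put $\OO=\Fp[[t]]$, $U=1+t\OO$ and $x=1+t$. For
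$u\in U$ let
\[
G_{u}=\OO\rtimes\Zp^{2},
\]
where $(\alpha,\beta)$ acts as multiplication by $x^{\alpha}u^{\beta}$. Call
$u$ \emph{free} if the family $(x^{\alpha}u^{\beta})_{\alpha,\beta\in\Zp}$ is
linearly independent over $\Fp$. We shall see that almost all $u$ are free,
and deduce Theorem \ref{main} from

\begin{theorem}
\label{affine}The group $G_{u}$ is FA in the class of pro-$p$ groups with
respect to $L_{p}$ if and only if $u$ is not free.
\end{theorem}

Part (b) of the same problem asks whether a pro-$p$ group is FA in the class
of pro-$p$ groups when it is \emph{strictly} finitely presented, that is, when
it is the pro-$p$ completion of a finitely presented abstract group. We do not
settle this in general; in particular we prove nothing about free pro-$p$
groups. For metabelian groups, however, the answer is yes:

\begin{theorem}
\label{metab}The pro-$p$ completion of any f.g. metabelian group is FA in the
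class of pro-$p$ groups.
\end{theorem}

The last result tells us when `pro-$p$ groups' can be replaced here by
`profinite groups'. Write $\Delta(H)/H'$ for the torsion subgroup of $H/H'$.

\begin{theorem}
\label{profinite}Let $G$ be a f.g. pro-$p$ group that is metabelian or of
finite rank. Then $G$ is FA in the class of all profinite groups if and only
if it is FA in the class of pro-$p$ groups and
\begin{equation}
\mathrm{Z}(H)\leq\Delta(H)\quad\text{for every open subgroup $H$ of $G$.}
\label{Z}
\end{equation}
\end{theorem}

The closest earlier work is due to Segal. In \cite{S2} he showed that the
non-abelian f.g. free metabelian pro-$p$ groups and the wreath products
$\Zp^{(m)}\overline{\wr}\Zp^{(d)}$ are FA among profinite groups. These are
special cases of Theorems \ref{metab} and \ref{profinite}, as their open
subgroups have trivial centre. (Two non-metabelian relatively free groups are
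treated in \cite{S3}.) In \cite{S1} he obtained the criterion (\ref{Z}) for
\emph{soluble} pro-$p$ groups of finite rank, subject to a presentability
hypothesis, solving Problem 1 of \cite{NST}; its prototypes for abstract
groups are in \cite{OS} and \cite{L}. Theorem \ref{profinite} removes
solubility. Combined with \cite{NST}, Theorem 1.6, it shows that a strictly
finitely presented pro-$p$ group of finite rank is FA among profinite groups
exactly when (\ref{Z}) holds.

Our starting point is the idea of \cite{S2}, \S5: if a sentence controls the
syzygies of a module, then the kernel $K$ of the map to any quotient
satisfying that sentence is forced to equal $[K,G]$, and so vanishes. We show
that a version of this works for every f.g. metabelian pro-$p$ group. Such a
group can then fail to be FA among pro-$p$ groups only if its \emph{relations}
cannot be expressed, and that is what happens in $G_{u}$.

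Formulae are in the language of groups unless $L_{p}$ is mentioned, and
profinite groups are generated topologically. A \emph{positive} formula is one
built from equations using $\wedge,\vee,\exists,\forall$; in a profinite group
it defines a closed set. We use the following standard facts (see \cite{NST},
\S\S2 and 5). In a $d$-generator pro-$p$ group, each element of the derived
group is a product of $d$ commutators, and each open subgroup is defined by a
positive formula with parameters. A pro-$p$ group is generated by
$y_{1},\ldots,y_{d}$ if and only if it satisfies the formula
$\beta_{d}(\mathbf{y})$, which says that every element has the form
\[
y_{1}^{e_{1}}\cdots y_{d}^{e_{d}}\,z^{p}\,[a_{1},b_{1}]\cdots[a_{d},b_{d}]
\qquad(0\leq e_{i}<p).
\]

\section{A reduction}

Let $G$ be a f.g. pro-$p$ group. Say that an open normal subgroup $G_{0}$ is
\emph{visibly pronilpotent} if there are a tuple $\mathbf{g}$ in $G$, a
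formula $\theta(\mathbf{y})$ and a positive formula $\kappa(\mathbf{y},z)$
such that

(i) $G\models\theta(\mathbf{g})$, and $G_{0}$ is the set
$\kappa(\mathbf{g},G)$ defined by $\kappa(\mathbf{g},z)$;

(ii) whenever $H$ is profinite and $H\models\theta(\mathbf{h})$, the set
$\kappa(\mathbf{h},H)$ is a pronilpotent subgroup.

\begin{proposition}
\label{reduction}Suppose that $G$ has a visibly pronilpotent open normal
subgroup. Then (\ref{Z}) holds if and only if $G$ satisfies a sentence all of
whose profinite models are pro-$p$ groups.
\end{proposition}

This needs two lemmas, in which $G$ is any f.g. pro-$p$ group. The second
adapts the obstruction found in \cite{OS} and \cite{L} (cf. \cite{S1}).

\begin{lemma}
\label{pronilp}If $\mathrm{Z}(G)\leq\Delta(G)$ then $G$ satisfies a sentence
all of whose pronilpotent models are pro-$p$ groups.
\end{lemma}

\begin{proof}
Let $G$ have $d$ generators and put $q=|\Delta(G):G'|$, a power of $p$. The
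sentence says that some tuple satisfies $\beta_{d}$, that the centralizer of
every such tuple is the centre, and that the $q$th power of each central
element is a product of $d$ commutators.

Let $H=P\times Q$ be a pronilpotent model, where $P$ is pro-$p$ and $Q$ is
pro-$p'$. Every element of $Q$ is a $p$th power. So if $\mathbf{y}$ satisfies
$\beta_{d}$ in $H$, then so does its projection to $P$. This projection is
centralized by $Q$, so $Q$ is central and $H'\leq P$. Hence
$Q=Q^{q}\leq P\cap Q=1$.
\end{proof}

\begin{lemma}
\label{obstruction}If (\ref{Z}) fails, then each sentence true in $G$ has a
profinite model that is not a pro-$p$ group.
\end{lemma}

\begin{proof}
Let $H$ be an open subgroup with a central element of infinite order modulo
$H'$. Passing to a power of this element and to the core of $H$, we may assume
that $H\lhd G$. Put $F=G/H$, and let $\pi:H\rightarrow H/\Delta(H)$ be the
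natural map. By Maschke's theorem, $\mathrm{Z}(H)$ contains a non-zero f.g.
$\mathbb{Z}F$-submodule $\Lambda$ on which $\pi$ is injective; thus $\Lambda$
is free abelian. For primes $q\neq p$ let $G(q)=(\Lambda/q\Lambda)\rtimes G$.
Fix a non-principal ultrafilter on these primes, and denote ultrapowers by
$^{\ast}$. It suffices to show that the ultraproduct of the $G(q)$ is
isomorphic to $G^{\ast}$.

This ultraproduct is $(\Lambda\otimes\mathbb{K})\rtimes G^{\ast}$, where
$\mathbb{K}$ is the ultraproduct of the fields $\mathbb{F}_{q}$ and $G^{\ast}$
acts through $F$. Both $\mathbb{K}$ and $E=\bigcap_{n\geq1}n\mathbb{Z}^{\ast}$
are $\mathbb{Q}$-vector spaces of dimension $2^{\aleph_{0}}$. So the submodule
$D=\Lambda\otimes E$ of $\Lambda^{\ast}\leq\mathrm{Z}(H^{\ast})$ satisfies
$D\cong\Lambda\otimes\mathbb{K}$ and $D\times D\cong D$.

Being a $\mathbb{Q}F$-module, $D$ is injective as a $\mathbb{Z}F$-module. It
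is embedded by $\pi^{\ast}$ in $(H/\Delta(H))^{\ast}$, so
$H^{\ast}=D\times H_{1}$ for some $H_{1}\lhd G^{\ast}$. The extension
$G^{\ast}/H_{1}$ of $D$ by $F$ splits because $H^{2}(F,D)=0$. Therefore
$G^{\ast}=D\rtimes G_{1}$ for some $G_{1}$, and
\[
(\Lambda\otimes\mathbb{K})\rtimes G^{\ast}\cong(D\times D)\rtimes G_{1}\cong
D\rtimes G_{1}=G^{\ast},
\]
as required.
\end{proof}

Lemma \ref{obstruction} gives one implication of Proposition \ref{reduction}.
For the other, take the sentence asserting that, for some $\mathbf{y}$
satisfying $\theta$, the formula $\kappa(\mathbf{y},z)$ defines a normal
subgroup of index $|G:G_{0}|$ that satisfies the sentence provided by Lemma
\ref{pronilp} for $G_{0}$. In a profinite model this subgroup is closed and
pronilpotent, hence pro-$p$, and its index is a power of $p$.

\section{Ring lemmas}

Let $R=\Zp[[\xi_{1},\ldots,\xi_{d}]]$, put $\xi_{0}=p$, and let
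$\m=\sum_{i=0}^{d}\xi_{i}R$. For a f.g. $R$-module $M$ set
\[
\mathcal{Z}(M)=\Big\{(a_{0},\ldots,a_{d})\in M^{d+1}\ \Big|\ \sum a_{i}\xi
_{i}=0\Big\}.
\]
Let $\mathcal{B}(M)\leq\mathcal{Z}(M)$ be generated by the tuples having
$c\xi_{j}$ in place $i$, $-c\xi_{i}$ in place $j$ and $0$ elsewhere ($c\in M$,
$i<j$). The first Koszul homology module $\mathcal{Z}(M)/\mathcal{B}(M)$ is
f.g. and killed by $\m$, so it has finite order $\eta(M)$. The next lemma is
the argument of \cite{S2}, \S5, with an explicit description of the syzygies
replaced by a count.

\begin{lemma}
\label{syzygy}Given $M$, there exists $n$ such that if $K$ is a submodule of
$M$ with
\[
|M:K+M\m^{n}|=|M:M\m^{n}|\quad\text{and}\quad\eta(M/K)=\eta(M),
\]
then $K=0$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, applied to $M^{d+1}/\mathcal{B}(M)$, we can
choose $n\geq1$ so that
\[
\mathcal{Z}(M)\cap\big(\mathcal{B}(M)+(M\m^{n})^{d+1}\big)=\mathcal{B}(M).
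\]
The first hypothesis gives $K\leq M\m^{n}$. As $\mathcal{B}(M/K)$ is the image
of $\mathcal{B}(M)$, the natural map $\mathcal{Z}(M)/\mathcal{B}(M)\rightarrow
\mathcal{Z}(M/K)/\mathcal{B}(M/K)$ is injective. By the second hypothesis it
is bijective, so $\mathcal{Z}(M)$ maps onto $\mathcal{Z}(M/K)$.

Now let $k\in K$ and write $k=\sum a_{i}\xi_{i}$ with $a_{i}\in M$. The tuple
$(a_{i})$ represents an element of $\mathcal{Z}(M/K)$, so
$a_{i}=z_{i}+k_{i}$ with $(z_{i})\in\mathcal{Z}(M)$ and $k_{i}\in K$. Then
$k=\sum k_{i}\xi_{i}$. Thus $K=K\m$, and $K=0$ by Nakayama's lemma.
\end{proof}

The remaining lemmas concern $\OO=\Fp[[t]]$. Write $\Gamma=\Zp^{2}$
multiplicatively, with basis $X,Y$, and let $\cA=\Fp[\Gamma]$ be its
\emph{abstract} group algebra. For $w\in U$, denote by $f\mapsto f(w)$ the
homomorphism $\cA\rightarrow\OO$ that sends $X^{\alpha}Y^{\beta}$ to
$x^{\alpha}w^{\beta}$. Thus $w$ is free if and only if this map is injective.
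The \emph{length} of $f$ is the size of its support, and $\cA_{k}$ is the set
of elements of length at most $k$.

Let $v$ be the valuation on $\Fp((t))$. The \emph{leading term} $\lt a$ of
$a\neq0$ is its term of degree $v(a)$, and $\lt0=0$. Note that $\lt$ is
multiplicative.

\begin{lemma}
\label{generic}\emph{(i)} If $0\neq f\in\cA$ then $f(w)=0$ for only finitely
many $w\in U$.

\emph{(ii)} Almost every $u\in U$, in the sense of Haar measure, is free.
\end{lemma}

\begin{proof}
Choose $n$ so that the support of $f$ maps injectively to
$\Gamma/\Gamma^{p^{n}}$, and put $D=2p^{n}$. Let $P(t,s)$ be the image of $f$
in $\Fp[[\Gamma]]=\Fp[[t,s]]$, where $t=X-1$ and $s=Y-1$. Then
$P\notin(t^{p^{n}},s^{p^{n}})$, so $P$ has order $e<D$. For $w=1+t\sigma$ we
have
\[
f(w)=P(t,t\sigma)=t^{e}Q(\sigma),
\]
where $Q$ is a power series over $\OO$ whose coefficients tend to $0$, and
whose reduction modulo $t$ is a non-zero polynomial of degree at most $e$. By
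the Weierstrass preparation theorem (\cite{BGR}, \S5.2.2),
$v(Q(\sigma))=v(Q_{0}(\sigma))$ for all $\sigma\in\OO$, where $Q_{0}$ is a
monic polynomial of degree at most $e$. This proves (i).

If $v(f(w))\geq N>D$, then $v(\sigma-\rho)\geq N/D-1$ for some root $\rho$ of
$Q_{0}$ in an algebraic closure. So the set of such $w$ has measure at most
$Dp^{1-N/D}$.

Now fix $k$ and $n$, and let $E$ be the set of $w$ at which some non-zero
$f\in\cA_{k}$, with support injecting into $\Gamma/\Gamma^{p^{n}}$, vanishes.
Let $N>D$ be a power of $p$. The residue of $f(w)$ modulo $t^{N}$ depends only
on $w$ and the image of $f$ in $\Fp[\Gamma/\Gamma^{N}]$, and there are at most
$(pN^{2})^{k}$ such images. Hence $E$ lies in a set of measure at most
$(pN^{2})^{k}Dp^{1-N/D}$, which tends to $0$ as $N\rightarrow\infty$. The
non-free elements form a countable union of such sets $E$, and (ii) follows.
\end{proof}

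The point of the next lemma is its uniformity in $f$: the values $v(f(u))$ are
unbounded already for $f$ of length $2$.

\begin{lemma}
\label{leading}Let $u$ be free and let $k\geq1$. Then $u$ has a neighbourhood
$V$ in $U$ such that $\lt f(w)=\lt f(u)$ for all $w\in V$ and all
$f\in\cA_{k}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. If the statement fails
for $k$, there are $w_{n}\rightarrow u$ and elements $f_{n}$ of length exactly
$k$ with
\begin{equation}
\lt f_{n}(w_{n})\neq\lt f_{n}(u). \label{bad}
\end{equation}
Multiplying $f_{n}$ by an element of $\Gamma$, we may assume that its support
contains $1$. If the support lies in $\Gamma^{p}$, then $f_{n}$ is the $p$th
power of an element of length $k$, which also satisfies (\ref{bad}) and has
$1$ in its support. As $k\geq2$, after finitely many such replacements the
support of $f_{n}$ is not contained in $\Gamma^{p}$.

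Passing to a subsequence, we may number the supports so that each of the $k$
sequences of support elements converges in $\Gamma$. Let
$\delta_{1},\ldots,\delta_{l}$ be the distinct limits. One of them is $1$ and
another lies outside $\Gamma^{p}$, so $l\geq2$. Grouping the terms of $f_{n}$
according to their limits, we get
\[
f_{n}=\sum_{j=1}^{l}\delta_{j}g_{jn},
\]
where each $g_{jn}$ is non-zero, has length less than $k$, and is supported in
$\Gamma^{q_{n}}$, for powers $q_{n}$ of $p$ tending to infinity. In particular
\begin{equation}
g_{jn}(w)\in\Fp[[t^{q_{n}}]]\quad\text{for all }w\in U. \label{gaps}
\end{equation}
By the inductive hypothesis and the freeness of $u$, we have
$\lt g_{jn}(w_{n})=\lt g_{jn}(u)\neq0$ for large $n$.

Let $e_{n}=\min_{j}v(g_{jn}(u))$, and let $b_{j}$ be the coefficient of
$t^{e_{n}}$ in $g_{jn}(u)$. The $b_{j}$ are not all zero, and on a further
subsequence they do not depend on $n$. Put
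$\bar{f}=\sum b_{j}\delta_{j}\neq0$. For both $w=u$ and $w=w_{n}$, it follows
from (\ref{gaps}) that $g_{jn}(w)\equiv b_{j}t^{e_{n}}$ modulo
$t^{e_{n}+q_{n}}$, and so
\[
f_{n}(w)\equiv t^{e_{n}}\bar{f}(w)\pmod{t^{e_{n}+q_{n}}}.
\]
But $\bar{f}(w_{n})\rightarrow\bar{f}(u)\neq0$ and $q_{n}\rightarrow\infty$.
So for large $n$, both sides of (\ref{bad}) are equal to
$t^{e_{n}}\lt\bar{f}(u)$, a contradiction.
\end{proof}

Fix a free $u$ and any $w\in U$. Say that tuples
$\mathbf{a},\mathbf{b}\in\OO^{n}$ with $a_{1}=b_{1}=1$ are $k$\emph{-alike} if
\[
\lt\sum_{i=1}^{n}a_{i}f_{i}(u)=\lt\sum_{i=1}^{n}b_{i}f_{i}(w)\quad
\text{for all }f_{1},\ldots,f_{n}\in\cA_{k}.
\]
The following is a quantitative form of the familiar back-and-forth step for
valued structures with leading terms (cf. \cite{Ku}).

\begin{lemma}
\label{extend}Suppose that $\mathbf{a}$ and $\mathbf{b}$ are $2k^{2}$-alike.
Then for each $a\in\OO$ there exists $b\in\OO$ such that $(\mathbf{a},a)$ and
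$(\mathbf{b},b)$ are $k$-alike. Similarly, for each $b$ there exists such an
$a$.
\end{lemma}

\begin{proof}
Since $a_{1}=b_{1}=1$, we have $\lt f(w)=\lt f(u)\neq0$ for
$0\neq f\in\cA_{k}$. This is the only use made of freeness, so by symmetry it
is enough to prove the first claim. For
$\mathbf{f}=(f_{0},\ldots,f_{n})\in\cA_{k}^{n+1}$ with $f_{0}\neq0$, put
\[
r_{\mathbf{f}}=f_{0}(u)^{-1}\sum_{i=1}^{n}a_{i}f_{i}(u),\qquad
s_{\mathbf{f}}=f_{0}(w)^{-1}\sum_{i=1}^{n}b_{i}f_{i}(w).
\]
We have to find $b$ such that $\lt(b+s_{\mathbf{f}})=\lt(a+r_{\mathbf{f}})$
for every such $\mathbf{f}$; the conditions with $f_{0}=0$ hold by hypothesis.
For a given $\mathbf{f}$, the solutions in $\Fp((t))$ form the compact ball
\[
B_{\mathbf{f}}=\{z_{\mathbf{f}}\}\cup\{z\mid v(z-z_{\mathbf{f}})>v(a+r_{\mathbf{f}})\},
\qquad z_{\mathbf{f}}=a+r_{\mathbf{f}}-s_{\mathbf{f}}.
\]

Consider two tuples $\mathbf{f}$ and $\mathbf{g}$. Each
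$f_{i}g_{0}-g_{i}f_{0}$ lies in $\cA_{2k^{2}}$, so on clearing denominators we
see that $\lt(r_{\mathbf{f}}-r_{\mathbf{g}})=\lt(s_{\mathbf{f}}-s_{\mathbf{g}})$.
Hence either $z_{\mathbf{f}}=z_{\mathbf{g}}$ or
\[
v(z_{\mathbf{f}}-z_{\mathbf{g}})>v(r_{\mathbf{f}}-r_{\mathbf{g}})\geq
\min\{v(a+r_{\mathbf{f}}),v(a+r_{\mathbf{g}})\}.
\]
In either case $B_{\mathbf{f}}$ meets $B_{\mathbf{g}}$. Ultrametric balls that
meet are nested, so by compactness all the $B_{\mathbf{f}}$ have a common
point $b$. Taking $\mathbf{f}=(1,0,\ldots,0)$ gives $\lt b=\lt a$, so
$b\in\OO$.
\end{proof}

\section{Affine groups}

In this section we prove Theorems \ref{affine} and \ref{main}. The main step
is

\begin{proposition}
\label{nearby}Let $u$ be free. Each $L_{p}$-sentence that holds in $G_{u}$
holds in $G_{w}$ for all $w$ sufficiently close to $u$.
\end{proposition}

\begin{proof}
Let $S_{w}$ be the two-sorted structure consisting of the additive group $\OO$
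with the constant $1$, the $L_{p}$-structure $\Gamma$ with constants $X,Y$,
and the action $(a,\gamma)\mapsto a\gamma(w)$. We may identify $G_{w}$ with
$\Gamma\times\OO$, where
\[
(\gamma,a)(\delta,b)=(\gamma\delta,\,a\delta(w)+b).
\]
For $\lambda\in\Zp$ we have $(\gamma,a)^{\lambda}=(\gamma^{\lambda},a')$. Here
$a'=\lambda a$ if $\gamma(w)=1$, and otherwise $a'$ is the unique solution of
\[
a'(\gamma(w)-1)=a(\gamma^{\lambda}(w)-1);
\]
this is clear for $\lambda\in\mathbb{N}$, and follows in general by
continuity. So each $L_{p}$-sentence about $G_{w}$ translates into a sentence
about $S_{w}$, and the translation does not depend on $w$.

We claim that for each formula $\phi$ of the two-sorted language there exists
$k$ such that
\[
S_{u}\models\phi(\mathbf{a},\boldsymbol{\gamma})\iff S_{w}\models
\phi(\mathbf{b},\boldsymbol{\gamma})
\]
for every $w\in U$, every tuple $\boldsymbol{\gamma}$ in $\Gamma$, and all
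$k$-alike tuples $(1,\mathbf{a})$ and $(1,\mathbf{b})$. This is proved by
induction on $\phi$.

An equation in the sort $\Gamma$ involves neither $\OO$ nor $w$. An equation
in the sort $\OO$, with variables $z_{i}$ of that sort, amounts to
$f_{0}(w)+\sum z_{i}f_{i}(w)=0$. Here the $f_{i}\in\cA$ depend on
$\boldsymbol{\gamma}$ but not on $w$, and their lengths are bounded in terms
of $\phi$ alone. So the claim holds for atomic formulae. It is preserved by
connectives, and by quantifiers over $\Gamma$ because being $k$-alike does not
depend on $\boldsymbol{\gamma}$. For a quantifier over $\OO$, replace $k$ by
$2k^{2}$ and apply Lemma \ref{extend}.

Finally, let $\phi$ be a sentence. By Lemma \ref{leading}, the tuples $(1)$
and $(1)$ are $k$-alike for all $w$ close enough to $u$, and the result
follows.
\end{proof}

\emph{Suppose that $u$ is free}, and let $\sigma$ be an $L_{p}$-sentence true
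in $G_{u}$. By the proposition, $G_{w}\models\sigma$ for some
$w\in1+t\Fp[t]$. This $w$ is a polynomial in $x$, so it is not free. Now $\OO$
is the set of elements of finite order in $G_{w}$, and $w$ is free if and only
if the abstract group algebra $\Fp[G_{w}/\OO]$ acts faithfully on $\OO$. So
freeness is an isomorphism invariant, and $G_{w}\not\cong G_{u}$. Thus $G_{u}$
is not FA with respect to $L_{p}$.

\medskip

\emph{Suppose that $u$ is not free}, say $f(u)=0$ with $0\neq f\in\cA$. Here
we follow the treatment of $\Zp^{(m)}\overline{\wr}\Zp$ in \cite{S2}, \S3. By
Lemma \ref{generic}(i) there exists $N\geq1$ such that $u$ is the only zero of
$f$ in $u+t^{N}\OO$. Let $\tilde{u}\in\Fp[t]$ be congruent to $u$ modulo
$t^{N}$. Let $\Psi(b,g,h)$ be an $L_{p}$-formula making the following
assertions about a pro-$p$ group $H$:

\begin{itemize}
\item $b,g,h$ generate $H$;

\item $B:=\{z\mid z^{p}=1\}$ is an abelian subgroup containing $b$;

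\item $C:=\mathrm{C}_{H}(g)$ is abelian, $h\in C$, $C\cap B=1$ and
$|C:C^{p}|=p^{2}$;

\item $|B:[B,g]|=p$ and $b\notin[B,g]$;

\item $bY-b\tilde{u}\in Bt^{N}$ and $bf=0$, where $B$ is written additively,
$X$ and $Y$ act as $g$ and $h$, and $t=X-1$.
\end{itemize}

Then $G_{u}\models\Psi(a,X,Y)$, where $a$ is the element $1$ of $\OO$.
Conversely, let $H\models\Psi(b,g,h)$. The first three conditions show that
$H=B\rtimes C$, and that $C$ is a free abelian pro-$p$ group with basis $g,h$.
By the fourth condition and Nakayama's lemma, $B=b\OO$. Since $C\cap B=1$,
multiplication by $t$ is injective on $B$, so $B\cong\OO$. As $h$ commutes
with $g$ and $H$ is pro-$p$, $h$ acts on $B$ as multiplication by some
$w\in U$; thus $H\cong G_{w}$. The last condition says that
$w\in u+t^{N}\OO$ and $f(w)=0$, so $w=u$. This proves Theorem \ref{affine}.

\medskip

For Theorem \ref{main} it remains to check finite presentability. The next
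lemma is an instance of King's criterion \cite{Ki}. Let $a\mapsto a^{\dagger}$
be the continuous automorphism of $\OO$ with $x^{\dagger}=x^{-1}$.

\begin{lemma}
\label{fp}If $uu^{\dagger}\neq1$ then $G_{u}$ is finitely presented as a
pro-$p$ group.
\end{lemma}

\begin{proof}
We must show that $H_{2}(G_{u},\Fp)$ is finite. By the
Lyndon--Hochschild--Serre spectral sequence, it is enough to show this for
$H_{2}(\Gamma,\Fp)$, $H_{1}(\Gamma,\OO)$ and the coinvariants
$H_{2}(\OO,\Fp)_{\Gamma}$. The first two are f.g. modules for the Noetherian
ring $\Fp[[\Gamma]]$ on which $\Gamma$ acts trivially, so they are finite. The
module $H_{2}(\OO,\Fp)$ has a filtration whose factors are $\OO$ and the
completed exterior square of $\OO$. Now $\OO_{\Gamma}=\Fp$, while
\[
(\OO\widehat{\otimes}\OO)_{\Gamma}=\Fp[[t_{1},t_{2}]]\big/\big(x(t_{1})x(t_{2})-1,\ u(t_{1})u(t_{2})-1\big)
\cong\OO/(uu^{\dagger}-1)
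\]
is finite.
\end{proof}

The map $u\mapsto uu^{\dagger}$ is a continuous endomorphism of the
torsion-free group $U$. It is non-trivial, since it squares $1+tt^{\dagger}$,
so its kernel has infinite index and measure zero. By Lemmas \ref{generic} and
\ref{fp} and Theorem \ref{affine}, $G_{u}$ has the properties stated in
Theorem \ref{main} for almost every $u\in U$.

\section{Metabelian groups}

Let $G$ be a metabelian pro-$p$ group generated by
$\mathbf{g}=(g_{1},\ldots,g_{d})$. Then $G'$ and $G/G'$ are f.g. modules for
$R=\Zp[[\xi_{1},\ldots,\xi_{d}]]$, with $\xi_{i}$ acting as $g_{i}-1$.

\begin{proposition}
\label{quotients}There is a formula $\rho(\mathbf{y})$ such that, for closed
normal subgroups $K$ of $G$, the image of $\mathbf{g}$ satisfies $\rho$ in
$G/K$ if and only if $K=1$.
\end{proposition}

\begin{proof}
Let $H=G/K$, and let $M$ be $H'$ or $H/H'$. As $H'$ is the set of products of
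$d$ commutators, $M$ and its endomorphisms $\xi_{0},\ldots,\xi_{d}$ are
interpreted in $H$ by formulae that do not depend on $K$. The same goes for
$M\m^{n}$ (for fixed $n$), $\mathcal{Z}(M)$ and $\mathcal{B}(M)$. For each of
the modules $G'$ and $G/G'$, take $n$ as in Lemma \ref{syzygy}, and let $\rho$
say that the corresponding numbers $|M:M\m^{n}|$ and $\eta(M)$ are the same as
they are for $G$.

Suppose that $\rho$ holds in $H$. The lemma, applied to $G/G'$, shows that
$K\leq G'$. Then $H'=G'/K$, and the lemma applied to $G'$ shows that $K=1$.
\end{proof}

Theorem \ref{metab} is now immediate. By \cite{H}, a f.g. metabelian group is
defined within the variety of metabelian groups by finitely many relators
$r_{j}(\mathbf{g})$. Its pro-$p$ completion $G$ has the same presentation in
the variety of metabelian pro-$p$ groups. Consider the conjunction of the
metabelian law with
\[
\exists\mathbf{y}\,\Big(\beta_{d}(\mathbf{y})\wedge\bigwedge_{j}r_{j}(\mathbf{y})=1\wedge\rho(\mathbf{y})\Big).
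\]
This holds in $G$. Any pro-$p$ model is the image of $G$ under an epimorphism
sending $\mathbf{g}$ to a witness $\mathbf{y}$, and this is an isomorphism by
Proposition \ref{quotients}.

\medskip

In view of Proposition \ref{reduction}, the metabelian case of Theorem
\ref{profinite} follows from

\begin{proposition}
Every f.g. metabelian pro-$p$ group $G$ has a visibly pronilpotent open normal
subgroup.
\end{proposition}

The proof uses the following result of Segal (\cite{S1}, Lemmas 4.5 and 4.6;
\cite{S2}, Lemma 4).

\begin{lemma}
\label{segal}Let $W$ be a profinite module for a profinite group $Q$. Suppose
that each $\gamma\in Q\setminus\{1\}$ fixes only the zero element of $W$, that
some proper closed subgroup of $W$ contains $pW$ and every $W(\gamma-1)$, and
that $\bigcap_{\gamma\neq1}W(\gamma-1)=0$. Then $W$ and $Q$ are pro-$p$
groups.
\end{lemma}

We construct closed normal subgroups $1=A_{0}<A_{1}<\cdots<A_{n}=G'$ of $G$.
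The closed subgroups of $G/G'$ satisfy the maximal condition. So, given
$A_{i-1}<G'$, we may choose $C_{i}$ maximal among the centralizers in $G$ of
non-trivial elements of $G'/A_{i-1}$. Let $V_{i}=A_{i}/A_{i-1}$ be the
submodule of $C_{i}$-fixed points in $G'/A_{i-1}$. Then
$C_{i}=\mathrm{C}_{G}(V_{i})$, and by maximality each element of
$G\setminus C_{i}$ fixes only $0$ in $V_{i}$. The process stops because $G'$
is a Noetherian $R$-module. Since $C_{i}/G'$ is f.g., each $A_{i}$ is defined
by a positive formula with parameters.

If $C_{i}$ is not open, then $V_{i}$ and $G/C_{i}$ satisfy the hypotheses of
Lemma \ref{segal}. Indeed, $V_{i}\m=pV_{i}+\sum_{j}V_{i}(g_{j}-1)$ is a proper
subgroup of the required kind. Moreover, if $V$ is an open submodule of
$V_{i}$, the open subgroup $\mathrm{C}_{G}(V_{i}/V)$ contains an element
$g\notin C_{i}$, and then $V_{i}(g-1)\leq V$.

Let $G_{0}$ be the intersection of $G$ with those $C_{i}$ that are open, and
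let $\kappa$ be a positive formula defining it. Collect $\mathbf{g}$ and all
the other parameters in a single tuple. Let $\theta(\mathbf{y})$ assert the
following about a group $H$:

\begin{itemize}
\item the formulae for the $A_{i}$ define a chain of normal subgroups
$1=B_{0}\leq\cdots\leq B_{n}$, where $B_{n}$ and $H/B_{n}$ are abelian;

\item $\kappa$ defines a normal subgroup $H_{0}$, which centralizes
$B_{i}/B_{i-1}$ for each $i$ such that $C_{i}$ is open in $G$;

\item for every other $i$, the module $W=B_{i}/B_{i-1}$ and the group
$H/\mathrm{C}_{H}(W)$ satisfy the hypotheses of Lemma \ref{segal}, the proper
subgroup being $pW+\sum_{j\leq d}W(y_{j}-1)$.
\end{itemize}

This holds in $G$. If it holds in a profinite group $H$, then all these
subgroups are closed. By Lemma \ref{segal}, each factor of the series
$(H_{0}\cap B_{i})$ is either central in $H_{0}$, or a pro-$p$ group on which
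$H_{0}$ acts through a pro-$p$ group; and $H_{0}/(H_{0}\cap B_{n})$ is
abelian. So every chief factor of every finite continuous quotient of $H_{0}$
is central, and $H_{0}$ is pronilpotent. This proves the proposition.

\section{The case of finite rank}

A pro-$p$ group of finite rank has an open normal uniform subgroup
(\cite{DDMS}, Corollary 4.3). To finish the proof of Theorem \ref{profinite}
it therefore suffices, by Proposition \ref{reduction}, to establish

\begin{proposition}
\label{uniform}Every uniform pro-$p$ group satisfies a sentence all of whose
profinite models are pronilpotent.
\end{proposition}

For an element $s$ of a group $H$, let $T(s)$ be the abstract subgroup
generated by the commutators $[s,h]$, $h\in H$. It is normal, since
\begin{equation}
[s,g]^{h}=[s,h]^{-1}[s,gh]. \label{conj}
\end{equation}
Let $T_{k}(s)$ be the set of products of $k$ elements $[s,h]^{\pm1}$. Our
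sentence is in the spirit of Wilson's sentence for finite soluble groups
\cite{W}. Nilpotency of finite groups admits no such characterization
\cite{CW}, and what makes the method work here is the bound in Lemma
\ref{width}.

\begin{lemma}
\label{criterion}A profinite group $H$ is pronilpotent if and only if
$s\notin\overline{T(s)}$ for all $s\neq1$.
\end{lemma}

\begin{proof}
Let $S$ be the closed normal closure of $s$, so that
$\overline{T(s)}=\overline{[S,H]}$. If $H$ is pronilpotent and $S\neq1$, then
$\overline{[S,H]}<S$, so $s\notin\overline{T(s)}$.

If $H$ is not pronilpotent, its pronilpotent residual $N$ satisfies
$N=\overline{[N,H]}\neq1$. Choose $M$ maximal among the proper open subgroups
of $N$ that are normal in $H$. By compactness and Zorn's lemma there is a
minimal closed normal subgroup $S_{0}$ of $H$ subject to $S_{0}M=N$. Pick
$s\in S_{0}\setminus M$. Then $SM=N$, so $N$ is central modulo
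$\overline{T(s)}M$, whence $\overline{T(s)}M=N$. By minimality
$\overline{T(s)}=S_{0}$, and this contains $s$.
\end{proof}

\begin{lemma}
\label{width}If $G$ is uniform, there exists $k$ such that $T(s)=T_{k}(s)$ for
every $s\in G$.
\end{lemma}

\begin{proof}
Put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$. We identify $G$ with its
$\Zp$-Lie algebra $L$, whose bracket satisfies $(L,L)\subseteq\pp L$. By
\cite{DDMS}, Theorem 6.28 and Chapter 9, the group law is
\begin{equation}
a\ast b=a+b+\sum_{e}q_{e}\,(a,b)_{e}. \label{CH}
\end{equation}
Here $(a,b)_{e}$ runs over left-normed brackets $(a,b,c_{3},\ldots,c_{n})$
with $n\geq2$ and $c_{i}\in\{a,b\}$, and the numbers $\pp^{n-1}q_{e}$ lie in
$\Zp$ and tend to $0$. Conjugation by $g$ is $\exp(\ad g)$, where
$a\ad g=(a,g)$.

Let $E$ be the unital subalgebra of $\mathrm{End}_{\Zp}(L)$ generated by the
operators $\pp^{-1}\ad g$, $g\in L$. The $\mathbb{Q}_{p}$-span of the
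operators $\exp(\ad g)$ is a closed algebra, so it contains their logarithms,
and hence $E$. Thus there are $c\geq0$ and $h_{1},\ldots,h_{r}\in G$ such that
\begin{equation}
p^{c}E\subseteq\sum_{j=1}^{r}\Zp\exp(\ad h_{j}). \label{span}
\end{equation}

Now fix $s$, and let $J\leq L$ be the $E$-submodule generated by
$\pp^{-1}(s,L)$. Then $(J,L)\subseteq\pp J$. By (\ref{CH}), each $p^{i}J$ is a
subgroup, and $(-a)\ast(a+b)\in p^{i}J$ whenever $a\in L$ and $b\in p^{i}J$.
So each additive coset of $p^{i}J$ lies in a multiplicative coset, and
$p^{i}J$ has index at most $p^{i\dim L}$ in the group $J$.

Call a map from a power of $L$ to $J$ \emph{integral} if it is given in
coordinates by a power series without constant term, whose coefficients lie in
$J$ and tend to $0$. If $\phi$ is integral, then so is $\pp^{-1}(\phi,\psi)$
for any power series $\psi$ with coefficients in $L$ tending to $0$. So by
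(\ref{CH}) the group product of two integral maps is integral, and its linear
part is the sum of their linear parts. The map
\[
g\longmapsto\delta(g):=s^{g}-s=\sum_{n\geq1}\frac{\pp^{n}}{n!}\,s(\pp^{-1}\ad g)^{n}
\]
is integral. Since $(-s,s+\delta)=(\delta,s)$, so is
\[
g\longmapsto[s,g]=(-s)\ast(s+\delta(g)).
\]
In particular $T(s)\leq J$. As $[s,g]=(-g)^{s}\ast g$, the linear part of the
last map is
\[
1-\exp(\ad s)=-\omega\ad s,\qquad\omega=\sum_{n\geq0}\frac{(\ad s)^{n}}{(n+1)!}.
\]
Here $\omega\equiv1\pmod p$ is an automorphism of the module $L$, so this
linear part has image $(s,L)$.

It follows that
\[
\phi(g_{1},\ldots,g_{r})=[s,g_{1}]^{h_{1}}\cdots[s,g_{r}]^{h_{r}}
\]
is integral. By (\ref{span}), the image of its linear part $\ell$ contains
$p^{c}\pp J$, and hence $p^{m}J$ where $m=c+2$. Choose a linear map
$\mu:J\rightarrow L^{r}$ with $\ell(\mu(z))=p^{m}z$. Then
\[
p^{-2m-1}\phi(p^{m+1}\mu(z))=z+p\psi(z)\qquad(z\in J),
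\]
where $\psi$ is a power series with coefficients in $J$ tending to $0$. By the
contraction principle, $z\mapsto z+p\psi(z)$ maps $J$ onto $J$. So the image
of $\phi$ contains $p^{2m+1}J$, and (\ref{conj}) gives
$p^{2m+1}J\subseteq T_{2r}(s)$.

The subgroup $p^{2m+1}J$ has index at most $I=p^{(2m+1)\dim L}$ in $T(s)$, so
each of its cosets in $T(s)$ meets $T_{I}(s)$. We may therefore take $k=I+2r$,
which does not depend on $s$.
\end{proof}

To prove Proposition \ref{uniform}, take this $k$ and consider the sentence:
\emph{for every $s\neq1$, the set $T_{k}(s)$ is a subgroup not containing
$s$}. It holds in the given uniform group by Lemmas \ref{criterion} and
\ref{width}. In any profinite model $T_{k}(s)$ is compact, hence equal to
$\overline{T(s)}$, so the model is pronilpotent by Lemma \ref{criterion}.
Theorem \ref{profinite} is now established in both cases.

\end{document}
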